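\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide,parskip}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\com}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Hard supersymmetry breaking in noncommutative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{The complete breaking Lagrangian of the spectral action}

\begin{document}
\maketitle

\begin{abstract}
We determine all supersymmetry breaking terms, soft and hard, in the spectral action of an almost-commutative geometry whose field content and Yukawa couplings are supersymmetric. The gauge group, matter representation, superpotential and fermion masses are arbitrary. The soft Lagrangian that Beenakker, van den Broek and van Suijlekom found for their building blocks is recovered as part of the result. We prove that a hard quartic term is always present as soon as there is one scalar field, and that the coefficient of the one-loop quadratic divergence obeys a model-independent lower bound. Pure super-Yang--Mills theory with gaugino masses is therefore the only softly broken supersymmetric theory in this framework.
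\end{abstract}

\section{Introduction}

Supersymmetry protects scalar masses because it ties the quartic scalar couplings to the gauge and Yukawa couplings. A realistic theory must break it, and the protection survives if the breaking is \emph{soft} \cite{GG}. In ordinary model building this is arranged by hand. In noncommutative geometry the spectral action \cite{CC,CCM} leaves no such freedom, since it imposes its own relations between these couplings. One has to find out whether the two sets of relations are compatible.

Chamseddine \cite{Ch} noticed, for the Connes--Lott action, that a general superpotential leads to the wrong bosonic terms. For the spectral action, van den Broek and van Suijlekom \cite{BS} established the supersymmetry of the pure Yang--Mills system. With Beenakker they then identified five building blocks of geometries with a supersymmetric particle content, and gave sufficient conditions for the action to be supersymmetric \cite{I}; see also \cite{thesis}. In \cite[Theorem 1]{II} they listed the soft terms that gaugino masses and the second Seeley--DeWitt coefficient add to such an action. In \cite{III} they found that their version of the Minimal Supersymmetric Standard Model (MSSM) fails the conditions, and suggested that a larger finite Hilbert space might help. The constructions of \cite{Ish,Wil} change the notion of spectral triple and are not considered here. To our knowledge \cite{II} is the most complete account of the breaking terms, and it has not been decided whether the breaking can be soft in any geometry with chiral multiplets.

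We extend the theorem of \cite{II} in two ways. First, we obtain the entire breaking Lagrangian, without assuming a decomposition into building blocks. Second, we prove that its hard part never vanishes when there are scalars, and we bound the resulting quadratic divergence from below. Section \ref{sec:ncg} recalls the geometric setting and Section \ref{sec:susy} the distinction between soft and hard breaking. In Section \ref{sec:terms} we derive the terms one type at a time; the main work is in Sections \ref{sec:quartic} and \ref{sec:div}. The results are collected in Theorem \ref{thm} and Corollary \ref{cor}.

\section{Supersymmetric particle content in noncommutative geometry}\label{sec:ncg}

The setting is that of \cite{II}. We take the product of a compact, flat, four-dimensional spin manifold without boundary and a real, even finite spectral triple $(\mathcal A_F,\mathcal H_F,D_F;J_F,\gamma_F)$ of KO-dimension 6. Thus $J_F^2=1$, $J_FD_F=D_FJ_F$ and $J_F\gamma_F=-\gamma_FJ_F$. Inner fluctuations turn the Dirac operator into $D_A=i\gamma^\mu D_\mu+\gamma^5\otimes\Phi$, with the gauge fields in $D_\mu$ and the scalars in $\Phi$. The action is
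\begin{equation*}
\tfrac12\langle J\Psi,D_A\Psi\rangle+\tr f(D_A/\Lambda),
\end{equation*}
where $\Psi$ has eigenvalue $+1$ under $\gamma^5\otimes\gamma_F$. As in \cite{II}, we use the heat kernel expansion of the second term up to $\mathcal O(\Lambda^{-2})$. Its field-dependent part has the Lagrangian \cite{CC}, \cite[eq.~(5)]{II}
\begin{equation}\label{eq:heat}
\frac{f(0)}{8\pi^2}\tr_F\Big(-\frac13\mathbb F_{\mu\nu}\mathbb F^{\mu\nu}+[D_\mu,\Phi]^2+\Phi^4\Big)-\frac{f_2\Lambda^2}{2\pi^2}\tr_F\Phi^2 .
\end{equation}
Here $\mathbb F$ is the anti-Hermitian curvature, $f(0)>0$ and $f_2=\int_0^\infty xf(x)\,dx$. We abbreviate
\begin{equation*}
\kappa=\frac{f(0)}{4\pi^2},\qquad m_0^2=\frac{4f_2\Lambda^2}{f(0)},
\end{equation*}
and for matrices we write $\langle X,X'\rangle=\tr X^*X'$ and $\|X\|^2=\langle X,X\rangle$.

Let $E$ be the $+1$ eigenspace of $\gamma_F$. The bilinear form $\cM(\xi,\eta)=\langle J_F\xi,\Phi\eta\rangle$ on $E$ is symmetric. In an orthonormal basis of $E$, together with its image under $J_F$, we have $\Phi=\left(\begin{smallmatrix}0&\cM^*\\ \cM&0\end{smallmatrix}\right)$. The fermionic action describes canonically normalized Weyl fermions with values in $E$ and field-dependent mass matrix $\cM$. The Lagrangian \eqref{eq:heat} becomes
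\begin{equation}\label{eq:Lb}
-\frac\kappa3\tr_E\mathbb F_{\mu\nu}\mathbb F^{\mu\nu}+\kappa\|D_\mu\cM\|^2+\cV,\qquad
\cV=\kappa\|\cM^*\cM\|^2-\kappa m_0^2\|\cM\|^2 .
\end{equation}
Let $\fg$ be the gauge algebra, after any unimodularity condition, acting faithfully on $E$. We write $D_\mu=\partial_\mu-iA^a_\mu T_a$, with the coupling constants included in the Hermitian generators $T_a$. The gauge kinetic term is $\frac14F^a_{\mu\nu}F^{a\,\mu\nu}$ precisely when
\begin{equation}\label{eq:gaugenorm}
\kappa\tr_E T_aT_b=\tfrac34\delta_{ab},
\end{equation}
and we choose the $T_a$ accordingly.

The building blocks of \cite{I} are pieces of a Krajewski diagram \cite{K1}. A block $\cB_i$ supplies gauginos $\lambda_i\in M_{N_i}(\com)$. A block $\cB_{ij}^\pm$ supplies a bifundamental fermion $\psi_{ij}$, a scalar $\phi_{ij}$ and couplings of the type $\bar\phi\psi\lambda$. A block $\cB_{ijk}$ supplies the Yukawa couplings of a cubic superpotential term, and $\cB_{\rm maj}$ and $\cB_{\rm mass}$ supply fermion masses.

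To match degrees of freedom, some gauginos (typically trace parts) are removed from the fermionic action in \cite{I}, although they still contribute to the traces in \eqref{eq:heat}. We allow for this by fixing a gauge invariant subspace $E_0\subset E$ of \emph{discarded} states. The fermions of the theory take values in $E_0^\perp$. If nothing is removed, $E_0=0$.

\section{Soft and hard supersymmetry breaking}\label{sec:susy}

A renormalizable $N=1$ gauge theory \cite[\S 3]{primer} is specified by $\fg$, a unitary representation $V$ of dimension $n$, and an invariant superpotential
\begin{equation*}
W=\tfrac12\mu_{\alpha\beta}\phi^\alpha\phi^\beta+\tfrac16y_{\alpha\beta\gamma}\phi^\alpha\phi^\beta\phi^\gamma,
\end{equation*}
with $\mu$ and $y$ symmetric. A linear term or a Fayet--Iliopoulos term would only affect the potential in degree at most two, and we set these to zero. The scalars $\phi$ and the fermions $\psi$ take values in $V$, and the gauginos $\lambda$ in $\fg_\com$.

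Let $Y=Y(\phi)$ be the symmetric matrix $Y_{\alpha\beta}=y_{\alpha\beta\gamma}\phi^\gamma$. The Euclidean Lagrangian $\cL_{\rm susy}$ consists of canonical kinetic terms, the couplings
\begin{equation}\label{eq:yuk}
\tfrac12(\mu+Y)_{\alpha\beta}\psi^\alpha\psi^\beta+\sqrt2\,\langle T_a\phi,\psi\rangle\lambda^a+h.c.,
\end{equation}
and the potential
\begin{equation}\label{eq:Vsusy}
\cV_{\rm susy}=\big|\mu\phi+\tfrac12Y\phi\big|^2+\tfrac12\sum_a\langle\phi,T_a\phi\rangle^2 .
\end{equation}
Convention-dependent phases are absorbed in the fields and parameters. For fermions, $h.c.$ denotes the term of opposite chirality.

The soft terms of Girardello and Grisaru \cite{GG} are Majorana gaugino masses, scalar masses $\bar\phi\phi$, and holomorphic polynomials in $\phi$ of degree at most three. In the absence of gauge singlets, Dirac gaugino masses $\psi\lambda$ and trilinear terms $\bar\phi\phi\phi$ are soft too \cite{Martin}. Breaking terms of dimension four are called \emph{hard}.

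The quadratically divergent part of the one-loop effective potential, with cutoff $\Lambda_c$ and in Landau gauge, is $(\Lambda_c^2/32\pi^2)\Str m^2(\phi)$ \cite{CW}. The scalars, Weyl fermions and vector bosons contribute
\begin{equation}\label{eq:str}
\Str m^2(\phi)=2\Delta\cV-2\big\|\cM|_{E_0^\perp}\big\|^2+6\sum_a|T_a\phi|^2,\qquad
\Delta=\sum_\alpha\frac{\partial^2}{\partial\phi^\alpha\,\partial\bar\phi^\alpha}.
\end{equation}
In a supersymmetric theory this equals $2\sum_a(\tr_VT_a)\langle\phi,T_a\phi\rangle$ \cite{FGP}. The use of the supertrace as a test for quadratic divergences goes back to Veltman \cite{Velt}. We will show that for the spectral action the outcome of the test has a definite sign.

\section{Supersymmetry breaking terms from the spectral action}\label{sec:terms}

If the field content or the Yukawa couplings differ from those of Section \ref{sec:susy}, the theory is not softly broken supersymmetric. We therefore study the following class.

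\begin{definition}
A geometry is \emph{admissible} if the following holds for canonically normalized fields. There is a gauge invariant orthogonal decomposition $E=V\oplus U$ with $U=\fg_\com\oplus E_0$, the scalars form a field $\phi$ in the representation $V$, and
\begin{equation}\label{eq:block}
\cM(\phi)=\begin{pmatrix}H&\overline B\\ B^*&M\end{pmatrix},\qquad H=\mu+Y(\phi),\qquad B=d+G(\phi).
\end{equation}
The matrices $\mu$, $d$ and $M=M^T$ are constant. The columns of $G(\phi)$, labelled by an orthonormal basis $u$ of $U$, are $\sqrt2K_u\phi$ with $K_u\in\operatorname{End}V$, and $K_a=T_a$ for the gauginos.

An admissible geometry is \emph{regular} if $E_0$ consists of gauge singlets and has an orthonormal basis whose $K_u$ are Hermitian, commute with each other and generate symmetries of the cubic part of $W$.
\end{definition}

For $E_0=0$, admissibility says only that the field content and the Yukawa couplings are supersymmetric, and regularity is automatic. For $E_0\ne0$ it also requires that discarded states couple to scalars through terms $\bar\phi\psi\lambda$. Their number, representation and couplings are otherwise free. Building blocks satisfy this requirement, since the only edges carrying a scalar that leave a gaugino vertex belong to blocks $\cB_{ij}$.

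Gauge transformations act on $\mathcal H_F$ by unitaries that commute with $J_F$, and on $\Phi$ by conjugation. Hence, for $g$ in the gauge group,
\begin{equation}\label{eq:cov}
\cM(g\phi)(g\xi,g\eta)=\cM(\phi)(\xi,\eta).
\end{equation}
By \eqref{eq:Lb}, canonical normalization of the scalars means that
\begin{equation}\label{eq:scalarnorm}
\kappa\big(\|Y\|^2+2\|G\|^2\big)=|\phi|^2 .
\end{equation}
Since $\cM$ is symmetric,
\begin{equation*}
\cM^*\cM=\begin{pmatrix}H^*H+BB^*&\overline{HB}+BM\\ (\overline{HB}+BM)^*&\overline{B^*B}+M^*M\end{pmatrix}.
\end{equation*}
The cross terms in the squared norms of the two diagonal blocks are $2\|HB\|^2$ and $2\|BM\|^2$. Adding the two off-diagonal blocks gives, up to a constant,
\begin{align}\label{eq:master}
\cV/\kappa={}&\|H^*H\|^2+4\|HB\|^2+2\|B^*B\|^2+4\|BM\|^2\nonumber\\
&+2\big(\tr B^THBM+h.c.\big)-m_0^2\big(\|H\|^2+2\|B\|^2\big).
\end{align}
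Both $Y$ and $G$ are complex linear in $\phi$. We denote by $\cV_{pq}$ the part of $\cV-\cV_{\rm susy}$ of degree $p$ in $\phi$ and degree $q$ in $\bar\phi$. These parts are read off from \eqref{eq:master} and \eqref{eq:Vsusy}, using
\begin{equation*}
HB=\mu d+Z+YG,\qquad Z:=\mu G+Yd .
\end{equation*}

We also need one identity. If $K$ generates a symmetry of a holomorphic polynomial $w$, then differentiating $w'(\phi)^TK\phi=0$ gives
\begin{equation}\label{eq:inv}
w''(\phi)K\phi=-K^Tw'(\phi).
\end{equation}

Along the way we compare with the terms $\cL^{(1)},\dots,\cL^{(5)}$ of \cite[Theorem 1]{II}, up to conventions for the signs and conjugation of the parameters. In that case $U=\bigoplus_iM_{N_i}(\com)$, $d=0$, and $M$ is a number $M_i$ on the $i$th summand. The $K_u$ are the generators of the algebras $u(N_i)$, normalized so that
\begin{equation}\label{eq:bb}
4\kappa\sum_{u\in i}K_u^2=r_iN_i\,\Pi_i .
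\end{equation}
Here $\Pi_i$ projects on the fields that carry the label $i$, and $r_i=f(0)g_i^2n_i/\pi^2$, with $g_i$ the coupling constant and $n_i$ the normalization of the fundamental generators. Such a geometry, if admissible, is regular when $E_0$ is spanned by real combinations of trace parts.

\subsection{Scalar masses}

Using \eqref{eq:scalarnorm} for the term proportional to $m_0^2$, we find
\begin{equation}\label{eq:V11}
\cV_{11}=-m_0^2|\phi|^2-|\mu\phi|^2+4\kappa\big(\|GM\|^2+\|\mu^*Y\|^2+\|Z\|^2+\|d^*G\|^2+\|Gd^*\|^2\big).
\end{equation}
The universality of the first term was observed by Krajewski \cite{K2}. For building blocks, \eqref{eq:bb} gives $4\kappa\|GM\|^2=2\sum_ir_iN_i|M_i|^2|\Pi_i\phi|^2$. Together with the first term this is $\cL^{(2)}$.

\subsection{Gaugino masses}

By \eqref{eq:block} and \eqref{eq:yuk}, the fermionic Lagrangian differs from the supersymmetric one by
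\begin{equation}\label{eq:Llambda}
\cL_\lambda=\tfrac12M_{ab}\lambda^a\lambda^b+\overline{d_{\alpha a}}\,\psi^\alpha\lambda^a+h.c.
\end{equation}
The first term contains $\cL^{(1)}$ and may also mix abelian gauginos. The second is a Dirac gaugino mass, which no building block supplies.

\subsection{Linear couplings}

The linear part is
\begin{align}\label{eq:V10}
\cV_{10}=\kappa\Big[&2\tr\mu^*\mu\mu^*Y+4\langle\mu d,Z\rangle+4\tr d^*dd^*G+4\langle dM,GM\rangle\nonumber\\
&+2\tr\big((d^TYd+2d^T\mu G)M\big)-m_0^2\big(\langle\mu,Y\rangle+2\langle d,G\rangle\big)\Big].
\end{align}
It is a gauge invariant linear form, so it vanishes if $V$ contains no singlet. It also vanishes for building blocks, in agreement with \cite{II}. There $d=0$, and $\mu$ preserves the unordered pair of labels of a fermion whereas $Y$ changes it.

\subsection{Bilinear couplings}

The holomorphic quadratic part is
\begin{equation}\label{eq:V20}
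\cV_{20}=\kappa\Big[2\tr\big((G^T\mu G+2d^TYG)M\big)+\tr\mu^*Y\mu^*Y+2\tr d^*Gd^*G+4\langle\mu d,YG\rangle\Big].
\end{equation}
For building blocks, let $w$ be a term of $W$ that is invariant under all $u(N_i)$. Then \eqref{eq:inv} and \eqref{eq:bb} give
\begin{equation}\label{eq:AB}
2\kappa\tr G^Tw''GM=-\sum_ir_iN_iM_i\;w'(\phi)^T\Pi_i\phi .
\end{equation}
For $\cB_{\rm mass}$ each of the two labels occurs on both fields. The result is $-2(r_iN_iM_i+r_jN_jM_j)w$, which is $\cL^{(5)}$.

For $\cB_{\rm maj}$ the two relevant $K_u$ act on the singlet as $\pm(r_1/4\kappa)^{1/2}$. The left-hand side of \eqref{eq:AB} is then $2r_1(M_1+M_{1'})w$ by direct substitution, where $w=\frac12\phi^T\mu\phi$ is the Majorana term. This is $\cL^{(4)}$.

\subsection{Trilinear couplings}

There are two kinds of cubic terms:
\begin{align}
\cV_{30}&=2\kappa\tr G^TYGM,\label{eq:V30}\\
\cV_{21}&=\kappa\big[2\tr\mu^*YY^*Y+4\langle Z,YG\rangle+4\tr d^*GG^*G\big]-\tfrac12\langle\mu\phi,Y\phi\rangle.\label{eq:V21}
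\end{align}
In the superpotential term $w$ of a block $\cB_{ijk}$, each label occurs on two of the three fields. By \eqref{eq:AB} this block contributes $-2(r_iN_iM_i+r_jN_jM_j+r_kN_kM_k)w$ to $\cV_{30}$, which is $\cL^{(3)}$.

The non-holomorphic term $\cV_{21}$ has no counterpart in \cite[Theorem 1]{II}. Section \ref{sec:example} shows that it can be nonzero even for building blocks.

\subsection{Quartic couplings}\label{sec:quartic}

The only term of dimension four is
\begin{equation}\label{eq:V22}
\cV_{22}=\cV_4-\tfrac14|Y\phi|^2-\tfrac12\sum_a\langle\phi,T_a\phi\rangle^2,
\end{equation}
where the quartic part of the spectral potential is
\begin{equation}\label{eq:V4}
\cV_4=\kappa\Big(\|Y^*Y\|^2+8\sum_u|YK_u\phi|^2+8\sum_{u,v}|\langle K_u\phi,K_v\phi\rangle|^2\Big).
\end{equation}
We prove that the number $\Delta^2\cV_{22}$ is positive whenever $n\ge1$.

\paragraph{Notation.}
In this section and the next we absorb a factor $\sqrt\kappa$ in $y$, $K_u$ and $T_a$, and a factor $\kappa$ in $\cV_4$ and $\cV_{22}$. This sets $\kappa=1$ in \eqref{eq:gaugenorm}, \eqref{eq:scalarnorm} and \eqref{eq:V4}, and leaves \eqref{eq:V22} unchanged. We identify a form $\langle\phi,X\phi\rangle$ with the operator $X$.

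Define a linear map $\cY$ on $\operatorname{End}V$ by $\langle\phi,\cY(X)\phi\rangle=\tr YXY^*$. It preserves positivity. Put
\begin{gather*}
P=\cY(1),\qquad C=\sum_aT_a^2\big|_V,\qquad L=\sum_uK_u^*K_u,\qquad R=\sum_uK_uK_u^*,\\
S_{uv}=\tr K_u^*K_v,\qquad t_a=\tr_VT_a .
\end{gather*}
Write $Y_\gamma=\partial Y/\partial\phi^\gamma$. The symmetry of $y$ gives $\sum_\gamma Y_\gamma^*Y_\gamma=P$, and hence $\tr\cY(X)=\tr PX$. From \eqref{eq:scalarnorm} and the definitions,
\begin{equation}\label{eq:PL}
P+4L=1,\qquad P\ge0,\qquad 0\le C\le L,\qquad \tr R=\tr L .
\end{equation}

\paragraph{The Laplacian of each term.}
In $\tr Y^*YY^*Y$ there are four ways to differentiate one $Y$ and one $Y^*$, and the two factors are always cyclically adjacent. Two of the ways give $\tr PY^*Y$. The other two give its complex conjugate, because $Y^*=\overline Y$. Since this trace is real,
\begin{equation}\label{eq:D1}
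\Delta\|Y^*Y\|^2=4\cY(P).
\end{equation}

For a holomorphic vector-valued function $h$ we have $\Delta|h|^2=\sum_\gamma|\partial_\gamma h|^2$. Thus $\Delta|YK_u\phi|^2\ge0$ for every $u$. If $K_u$ is Hermitian and generates a symmetry of the cubic part of $W$, then \eqref{eq:inv} gives $YK_u\phi=-\frac12K_u^TY\phi$. The Jacobian matrix of this function is $-K_u^TY$, so
\begin{equation}\label{eq:D2}
\Delta|YK_u\phi|^2=\|YK_u\|^2=\cY(K_u^2).
\end{equation}
This applies to all $T_a$, and in the regular case to all $K_u$.

For any matrix $X$ the product rule gives
\begin{equation*}
\Delta|\langle\phi,X\phi\rangle|^2=\overline{\tr X}\,X+(\tr X)X^*+X^*X+XX^* .
\end{equation*}
We take $X=K_u^*K_v$ and note that exchanging $u$ and $v$ exchanges $X$ and $X^*$. Therefore
\begin{equation}\label{eq:D3}
\Delta\sum_{u,v}|\langle K_u\phi,K_v\phi\rangle|^2=2\sum_{u,v}\overline{S_{uv}}K_u^*K_v+2\sum_vK_v^*RK_v .
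\end{equation}
The trace of this operator is $2\|S\|^2+2\|R\|^2$.

The same rules give $\Delta\frac14|Y\phi|^2=P$ and $\Delta\frac12\sum_a\langle\phi,T_a\phi\rangle^2=C+\sum_at_aT_a$. Applying $\Delta$ to a form takes its trace. With
\begin{equation}\label{eq:Sigma}
\Sigma:=\Delta\cV_4-P-C
\end{equation}
we therefore have
\begin{equation}\label{eq:DD}
\Delta^2\cV_{22}=\tr\Sigma-|t|^2 .
\end{equation}

\paragraph{A lower bound for $\tr\Sigma$.}
Choose an orthonormal eigenbasis of $P$, with eigenvalues $p_\alpha$, and let $c_\alpha$ be the diagonal entries of $C$ in this basis. By \eqref{eq:PL},
\begin{equation}\label{eq:range}
0\le p_\alpha\le1,\qquad 0\le c_\alpha\le\tfrac14(1-p_\alpha).
\end{equation}
We insert \eqref{eq:D1}--\eqref{eq:D3} in \eqref{eq:Sigma} and drop the nonnegative terms $\Delta|YK_u\phi|^2$ of the discarded states. This gives
\begin{align}\label{eq:trSigma}
\tr\Sigma&\ge\tr\big(4P^2+8PC-P-C\big)+16\|R\|^2+16\|S\|^2\nonumber\\
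&=\sum_\alpha\big(4p_\alpha^2-p_\alpha+(8p_\alpha-1)c_\alpha\big)+16\|R\|^2+16\|S\|^2 .
\end{align}
Moreover, for every real $b$, the inequality $\|4R-b\|^2\ge0$ and the identity $4\tr R=\tr(1-P)$ imply
\begin{equation}\label{eq:tangent}
16\|R\|^2\ge\sum_\alpha\big(2b(1-p_\alpha)-b^2\big).
\end{equation}

\paragraph{An upper bound for $|t|^2$.}
We do not assume that the abelian charges are traceless. Instead we show that
\begin{equation}\label{eq:t}
|t|^2\le12\big(\|R\|^2+\|S\|^2\big).
\end{equation}
Suppose $t\ne0$ and let $T=\sum_at_aT_a/|t|$. Then $\tr_VT=|t|$, and $\tr_ET^2=\frac34$ by \eqref{eq:gaugenorm}. For this step we use orthonormal eigenbases of $T$ in $V$ and $U$, with eigenvalues $q_\alpha$ and $q_u$. A unitary change of basis in $U$ does not affect $L$, $R$ or $\|S\|$.

By \eqref{eq:cov}, $y_{\alpha\beta\gamma}$ vanishes unless $q_\alpha+q_\beta+q_\gamma=0$, and $(K_u)_{\alpha\beta}$ vanishes unless $q_\beta=q_\alpha+q_u$. Hence
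\begin{align*}
\tr_VTP&=\tfrac13\sum_{\alpha,\beta,\gamma}(q_\alpha+q_\beta+q_\gamma)|y_{\alpha\beta\gamma}|^2=0,\\
\tr_VTL&=\sum_{u,\alpha,\beta}q_\beta|(K_u)_{\alpha\beta}|^2=\sum_\alpha q_\alpha R_{\alpha\alpha}+\sum_uq_uS_{uu}.
\end{align*}
Since $P+4L=1$, we get $|t|=4\tr_VTL$. The Cauchy--Schwarz inequality now gives $|t|^2\le16\cdot\frac34(\|R\|^2+\|S\|^2)$, which is \eqref{eq:t}.

\paragraph{Positivity.}
Combining \eqref{eq:DD}, \eqref{eq:trSigma}, \eqref{eq:t} and \eqref{eq:tangent} with $b=1$, we obtain
\begin{equation*}
\Delta^2\cV_{22}\ge4\|S\|^2+\sum_\alpha h_1(p_\alpha,c_\alpha),\qquad
h_1(p,c)=4p^2-\tfrac32p+\tfrac14+(8p-1)c .
\end{equation*}
The function $h_1$ is affine in $c$. At the two ends of the range \eqref{eq:range} it equals
\begin{equation*}
h_1(p,0)=4\big(p-\tfrac3{16}\big)^2+\tfrac7{64},\qquad
h_1\big(p,\tfrac14(1-p)\big)=2p^2+\tfrac34p .
\end{equation*}
So $h_1\ge0$ on the whole range, and the lower bound is positive if $S\ne0$. If $S=0$, all $K_u$ vanish, so that $p_\alpha=1$, $c_\alpha=0$ and $h_1=\frac{11}4$. In both cases
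\begin{equation}\label{eq:positive}
\Delta^2\cV_{22}>0\qquad(n\ge1).
\end{equation}

By Wick's theorem, the mean of $\cV_{22}$ for a standard complex Gaussian vector is $\frac12\Delta^2\cV_{22}$, and that of $|\phi|^4$ is $n(n+1)$. The mean of $\cV_{22}$ over the unit sphere is the quotient of the two, and is therefore positive.

\subsection{Quadratic divergences}\label{sec:div}

A hard term could still leave the one-loop divergences cancelled by accident. We now exclude this. The quadratic parts of the three terms in \eqref{eq:str} are $2/\kappa$ times $\Delta\cV_4$, $-(P+4C)$ and $3C$. By \eqref{eq:Sigma} their sum is $2\Sigma/\kappa$. The quadratically divergent correction to the scalar mass matrix is thus
\begin{equation}\label{eq:dm}
\delta m^2=\frac{\Lambda_c^2}{16\pi^2\kappa}\,\Sigma=\frac{\Lambda_c^2}{4f(0)}\,\Sigma .
\end{equation}
For comparison, the fermion loops alone contribute $-(P+4C)$ to $\Sigma$, and this operator lies between $-1$ and $0$.

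\paragraph{Admissible geometries.}
We use \eqref{eq:trSigma} and \eqref{eq:tangent} with $b=\frac7{10}$, and drop $\|S\|^2$. Then $\tr\Sigma\ge\sum_\alpha h_2(p_\alpha,c_\alpha)$, where
\begin{equation*}
h_2(p,c)=4p^2-\tfrac{12}5p+\tfrac{91}{100}+(8p-1)c .
\end{equation*}
At the ends of the range \eqref{eq:range} this equals $4(p-\frac3{10})^2+\frac{11}{20}$ and $2p^2-\frac3{20}p+\frac{33}{50}$. Both are at least $\frac{11}{20}$, so
\begin{equation}\label{eq:avg}
\tr\Sigma\ge\tfrac{11}{20}\,n .
\end{equation}

\paragraph{A bound on Casimir eigenvalues.}
For regular geometries we will bound every eigenvalue of $\Sigma$. We need a standard fact: the Casimir eigenvalue of a nontrivial irreducible representation of a compact simple Lie algebra is at least $\frac38$ times that of the adjoint representation. Here is a short proof.

Use the Killing form, for which the adjoint Casimir is $1$ and $(\xi,\eta)=2\sum_{\beta>0}(\xi,\beta)(\beta,\eta)$, the sum running over the positive roots. Let $\theta$ be the highest root, $\ell=(\theta,\theta)$, $2\rho=\sum_{\beta>0}\beta$, and let $\nu\neq0$ be the highest weight. Taking $\xi=\eta=\theta$ gives $\ell\ge2\ell^2$, so $\ell\le\frac12$.

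Integrality gives $(\nu,\theta)\ge\ell/2$, and hence $(\nu,\nu)\ge\ell/4$. Every positive root $\beta\ne\theta$ satisfies $(\beta,\theta)\le\ell/2$. Taking $\xi=\nu$ and $\eta=\theta$ therefore gives $(\nu,\theta)\le\ell(\nu,2\rho)+\ell(\nu,\theta)$, so that $(\nu,2\rho)\ge\frac12(1-\ell)$. The Casimir eigenvalue is $(\nu,\nu+2\rho)\ge\frac12-\frac\ell4\ge\frac38$.

\paragraph{Regular geometries.}
Now all $K_u$ are Hermitian, so $R=L$. The $K_u$ of the discarded singlets commute with the $T_a$ by \eqref{eq:cov}, so $L$ commutes with all $K_u$. Equation \eqref{eq:D2} holds for every $u$, and $\cY(P)=P-4\cY(L)$. Hence
\begin{equation}\label{eq:Sigmareg}
\Sigma=3P-8\cY(L)+16L^2-C+16\,\Xi,\qquad \Xi:=\sum_{u,v}S_{uv}K_uK_v .
\end{equation}
From $L\le\frac14$ we get $\cY(L)\le\frac14P$. Together with $C\le L$ and $P=1-4L$ this gives
\begin{equation}\label{eq:Sigmalow}
\Sigma\ge1-5L+16L^2+16\,\Xi .
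\end{equation}

Choose the $T_a$ adapted to the decomposition of $\fg$ into its centre and its simple ideals $s$. Let $C_s$ be the Casimir operator of $s$ on $V$, and $A_s$ its value in the adjoint representation. Call an index $u$ \emph{abelian} if it belongs to the centre or to $E_0$.

A generator of $s$ is a sum of commutators within $s$. It is therefore trace-orthogonal to every operator that commutes with $s$. So $S$ is block diagonal, with one block for each $s$ and one for the abelian indices. Since $E_0$ consists of singlets, \eqref{eq:gaugenorm} shows that the block of $s$ is $(\frac34-A_s)\delta_{ab}$.

The $C_s$ and the abelian $K_u$ commute, so they have a joint orthonormal eigenbasis $e_\alpha$. Let $z_\alpha$ be the real vector of eigenvalues of the abelian $K_u$ on $e_\alpha$. Fix $\alpha$, let $\gamma_s$ be the eigenvalue of $C_s$ on $e_\alpha$, and put
\begin{equation*}
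x=4\sum_s\gamma_s,\qquad \zeta=4|z_\alpha|^2 .
\end{equation*}
Then $4L$ has eigenvalue $x+\zeta\le1$ on $e_\alpha$. Each $\gamma_s$ is either zero or at least $\frac38A_s$, so $A_s\gamma_s\le\frac83\gamma_s^2$. The eigenvalue of $16\,\Xi$ on $e_\alpha$ is thus
\begin{equation}\label{eq:Xi}
16\sum_s\big(\tfrac34-A_s\big)\gamma_s+16\sum_\beta(z_\alpha\cdot z_\beta)^2\ \ge\ 3x-\tfrac83x^2+\zeta^2,
\end{equation}
where we kept only the term $\beta=\alpha$ of the last sum.

The right-hand side of \eqref{eq:Sigmalow} is diagonal in this basis. Its eigenvalue on $e_\alpha$ is at least
\begin{equation*}
1+x\big(\tfrac74-\tfrac53x\big)+2x\zeta+\big(2\zeta^2-\tfrac54\zeta\big)\ \ge\ 1-\tfrac{25}{128}\ >\ \tfrac45 ,
\end{equation*}
because $0\le x\le1$. We conclude that
\begin{equation}\label{eq:op}
\Sigma\ge\tfrac45 .
\end{equation}
If in addition $K_u=0$ for all discarded states, only the centre contributes to the abelian block, and there $S_{ab}=\frac34\delta_{ab}$ by \eqref{eq:gaugenorm}. The term $\zeta^2$ in \eqref{eq:Xi} can then be replaced by $3\zeta$, and the same calculation gives $\Sigma\ge1$.

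\subsection{A family of examples}\label{sec:example}

Admissible geometries with scalars exist. Take $N\ge2$ and $k\ge3$, and embed $\mathcal A_F=M_N(\com)^{\oplus k}$ block diagonally in $E=M_{kN}(\com)$. Let it act by left multiplication on $\mathcal H_F=E\oplus E$, with $\gamma_F=\operatorname{diag}(1,-1)$ and $J_F(\xi,\eta)=(\eta^*,\xi^*)$. Let $U$ consist of the block diagonal matrices and $V$ of the block off-diagonal ones. For $\xi=\psi+\lambda\in V\oplus U$ put
\begin{equation*}
\cM(\phi)(\xi,\xi)=\mu\tr\psi^2+2y\tr\phi\psi^2+2\sqrt2\,g\tr\phi^*[\lambda,\psi],
\end{equation*}
where $\mu\in\com$ and $y,g\ge0$ are now numbers. This corresponds to $W=\frac\mu2\tr\phi^2+\frac y3\tr\phi^3$. The Krajewski diagram is a union of blocks $\cB_i$, $\cB^\pm_{ij}$, $\cB_{ijl}$ and $\cB_{\rm mass}$.

Each component of $\Phi$ is a left or a right multiplication, so the order one condition holds. Let $D_F$ be the value of $\Phi$ at a point where $\phi_{ij}$ and $(\phi_{ji})^*$ are linearly independent for all $i<j$. Each such pair generates $M_N(\com)^{\oplus2}$ as a bimodule, so the inner fluctuations yield every $\phi\in V$.

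For a Hermitian orthonormal basis $e_u$ of $U$ we have $K_u=g[e_u,\cdot\,]$. The traceless $e_u$ give the gauge generators, with $\tr_ET_aT_b=2kNg^2\delta_{ab}$. The identity matrix spans $E_0$ and has $K_u=0$. On $V$ we find $\sum_uK_u^2=2Ng^2$, and $\|Y\|^2=2(k-2)Ny^2|\phi|^2$. So \eqref{eq:gaugenorm} and \eqref{eq:scalarnorm} hold for
\begin{equation*}
2\kappa Ng^2=c:=\frac3{4k},\qquad 2\kappa Ny^2=\frac{k-3}{k(k-2)},
\end{equation*}
and the geometry is admissible and regular.

Here $L=C=c$, $P=1-4c$, $A_s=c$ and $\sum_sC_s=c(1-N^{-2})$. Thus $\Xi=\frac34c-c^2(1-N^{-2})$, and \eqref{eq:Sigmareg} gives
\begin{equation*}
\Sigma=3-\frac{27}{4k}+\frac{18}{k^2}+\frac9{k^2N^2}.
\end{equation*}

We can also evaluate \eqref{eq:V21}. Each step of $Y$ changes one block index, so a closed path of three steps lies in a single row or column. It visits three distinct labels, which leaves $k-3$ choices for the fixed one. Hence $\tr\mu^*YY^*Y=2(k-3)N\bar\mu y^3\tr\phi^*\phi^2$. By \eqref{eq:inv}, the other terms add up to $(8c-1)\bar\mu y\tr\phi^*\phi^2$. The total is
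\begin{equation*}
\cV_{21}=\frac{k^2-4k+6}{k(k-2)}\,\bar\mu y\tr\phi^*\phi^2,
\end{equation*}
which is nonzero for $k\ge4$ and $\mu\ne0$.

\section{Conclusion}

Every monomial in \eqref{eq:master} has now been accounted for, as has the fermionic action. Together with \eqref{eq:positive}, \eqref{eq:dm}, \eqref{eq:avg} and \eqref{eq:op}, this proves the following theorem.

\begin{theorem}\label{thm}
Consider an admissible almost-commutative geometry with $n$ complex scalar fields and bosonic Lagrangian \eqref{eq:heat}.
\begin{enumerate}
\item Up to a constant, its full Lagrangian is
\begin{equation*}
\cL=\cL_{\rm susy}+\cL_\lambda+\cV_{11}+\big(\cV_{10}+\cV_{20}+\cV_{30}+\cV_{21}+h.c.\big)+\cV_{22},
\end{equation*}
with the terms given by \eqref{eq:V11}--\eqref{eq:V20} and \eqref{eq:V30}--\eqref{eq:V4}. For building blocks, the terms that contain a gaugino mass or $\Lambda$ form the soft Lagrangian of \cite[Theorem 1]{II}.
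\item If $n\ge1$, the hard term $\cV_{22}$ does not vanish. Its mean over the sphere $|\phi|=1$ is strictly positive.
\item If $n\ge1$, the quadratically divergent one-loop correction to the scalar mass matrix satisfies
\begin{equation*}
\frac1n\tr\delta m^2\ \ge\ \frac{11}{80}\,\frac{\Lambda_c^2}{f(0)} .
\end{equation*}
If the geometry is regular, every eigenvalue of $\delta m^2$ is at least $\Lambda_c^2/(5f(0))$. If no states are discarded, every eigenvalue is at least $\Lambda_c^2/(4f(0))$, which is the magnitude of the contribution of the fermion loops alone.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Consider either an arbitrary geometry as in Section \ref{sec:ncg} with no discarded states, or a geometry consisting of building blocks, with multiplets assigned as in \cite{I} and any set of gauginos discarded. Suppose that its Lagrangian differs from a renormalizable $N=1$ supersymmetric one only by operators of dimension at most three. Then it has no scalar fields, and the theory is pure super-Yang--Mills theory, possibly with gaugino masses.
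\end{corollary}

\begin{proof}
The field content and the Yukawa couplings are supersymmetric, so the geometry is admissible by the remarks following the definition. The quartic couplings are supersymmetric too, so $\cV_{22}=0$. Part 2 of Theorem \ref{thm} gives $n=0$, and part 1 then leaves only the Majorana masses in $\cL_\lambda$.
\end{proof}

The remaining case does occur \cite{BS,II}. The coefficients found in \cite{II} are thus confirmed, but in the presence of a block $\cB_{ij}$ they are never the whole of the breaking. In particular, adding building blocks to the model of \cite{III} cannot make its action supersymmetric.

For the MSSM itself, no assumption on the discarded states is needed. Let $\cM_1$ be the part of $\cM$ that is real linear in the scalars. In any geometry, canonical normalization and the Cauchy--Schwarz inequality give
\begin{equation*}
\kappa\|\cM_1^*\cM_1\|^2\ \ge\ \frac{\kappa\|\cM_1\|^4}{\dim E}=\frac{|\phi|^4}{\kappa\dim E}.
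\end{equation*}
The quartic spectral potential therefore has no flat direction. That of the MSSM vanishes along the neutral Higgs direction $|h_u^0|=|h_d^0|$, for any number of generations.

Our results concern the action \eqref{eq:heat} at the scale where it is imposed, and we do not claim that the numerical constants are optimal. The proofs use only the form of that action, gauge covariance and the block structure \eqref{eq:block}. They do not use the order one condition, so dropping it does not help as long as these three ingredients remain. Soft breaking with chiral matter would require a change to one of them, for instance a different bosonic action functional or discarded states that couple like matter fermions.

\end{document}
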